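\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
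\newcommand{\fB}{\mathfrak B}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bfBim}{{\sf Bim_{bf}}}
\newcommand{\ov}{\overline}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{Step #1:}\ }

\begin{document}
\title{Exotic gradings for bimodules over the hyperfinite ${\rm II}_1$ factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the ratio of left to right von Neumann dimension is not the universal grading of the bifinite bimodules over the hyperfinite ${\rm II}_1$ factor, answering a question of Penneys.
The universal grading group maps onto $\bbR_{>0}\times\bigoplus_{\mathbb N}\bbZ/2$.
The new gradings come from invariants of arbitrary irreducible finite index subfactors.
For each real $\delta>2$, we define the parity of the number of Temperley-Lieb-Jones constituents of index $\delta^2$, and we prove that it grades every unitary tensor category.
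The main step is a factorization theorem, which we prove using the tube algebra and an analog of the walls of a Coxeter group.
\end{abstract}

\section{Introduction}

A \emph{grading} of a semisimple tensor category $\cC$ by a group assigns a degree $\gr(X)$ to each simple object, so that every simple summand of $X\otimes Y$ has degree $\gr(X)\gr(Y)$.
All gradings factor through the \emph{universal grading group} $\cU(\cC)$; see \cite{GN08} and \cite[\S4.14]{EGNO15}.
When $\cC$ is unitary, this group governs duality.
Pivotal structures correspond to homomorphisms $\cU(\cC)\to\mathbb C^\times$, and Penneys showed that unitary dual functors correspond to homomorphisms $\cU(\cC)\to\bbR_{>0}$ \cite{Pen18}.

The first motivating example in \cite{Pen18} is the category $\bfBim(R)$ of bifinite bimodules over the hyperfinite ${\rm II}_1$ factor $R$.
It carries the \emph{modular grading}
$$
\mu(X):=\dim({}_RX)/\dim(X_R)\in\bbR_{>0}.
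$$
Penneys asked whether this grading is universal \cite[\S1 and \S3.5]{Pen18}.
The difficulty is that $\bfBim(R)$ contains every finite index hyperfinite subfactor.
Any other grading must be defined on all of them, and it must respect all fusion rules between them.

In this article, we answer the question in the negative.
Let $\Delta$ be the set of $\delta>2$ for which $R$ has a subfactor of index $\delta^2$ with Temperley-Lieb-Jones (TLJ) standard invariant.
Bisch's irreducible subfactor of index $9/2$ \cite{Bis94} is TLJ by the classification in \cite{JMS14}, so $\Delta\neq\emptyset$.
More examples appear in \cite{BC25}, and Kitamura recently proved that $\sqrt n\in\Delta$ for every integer $n\geq5$ \cite[Thm.~1.2]{Kit26}.

\begin{thmalpha}\label{thm:R}
There is a canonical surjective homomorphism
$$
(\mu,\varepsilon):\ \cU(\bfBim(R))\longrightarrow\bbR_{>0}\times\bigoplus_{\delta\in\Delta}\bbZ/2 .
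$$
In particular, the modular grading is not universal.
Its kernel in $\cU(\bfBim(R))$ is not finitely generated, and $\bfBim(R)$ has uncountably many inequivalent spherical structures.
\end{thmalpha}

If $\mu$ were universal, the spherical structure would be unique.

The construction of $\varepsilon$ does not use hyperfiniteness.
It takes place in any \emph{complete} rigid $\rm C^*$ 2-category (see \S\ref{sec:Complete}), such as that of ${\rm II}_1$ factors and bifinite bimodules.
We call 1-morphisms \emph{arrows}.
A \emph{TLJ arrow} is a simple arrow of dimension $\delta>2$ whose standard invariant is TLJ.
We call a simple arrow $X$ \emph{neutral} if it has the following property: whenever $t$ is a TLJ arrow and $Z\otimes t$ is simple, $U\otimes t$ is simple for every simple summand $U$ of $\ov X\otimes Z$.
Finite depth arrows are neutral.

\begin{thmalpha}\label{thm:Parity}
In a complete 2-category, every simple arrow $X$ is a summand of a product of neutral arrows and TLJ arrows.
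For each $\delta>2$, the parity $\varepsilon_\delta(X)\in\bbZ/2$ of the number of TLJ factors of dimension $\delta$ is the same for all such products.
It depends only on the standard invariant of $X$.
\end{thmalpha}

One may view this as a Jordan-H\"older theorem modulo $2$.
No hypothesis is placed on $X$, and the corresponding subfactor need not be given with any intermediate subfactor.

\begin{coralpha}\label{cor:All}
Every unitary tensor category has a canonical grading $\varepsilon=(\varepsilon_\delta)$ by $\bigoplus_{\delta>2}\bbZ/2$, preserved by all fully faithful unitary tensor functors.
Simple objects of finite depth have degree $0$, and the degree of a TLJ object of dimension $\delta$ is the generator $e_\delta$.
In particular, the even/odd grading of a full TLJ subcategory with $\delta>2$ always extends to the ambient category.
\end{coralpha}

Some restriction on $\delta$ is necessary.
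The Fibonacci object has TLJ standard invariant with $\delta=(1+\sqrt5)/2$, and it is a summand of its own square.

Our proof is modeled on the sign character of a Coxeter group, which counts the walls crossed by a path.
We borrow the language of walls from geometric group theory \cite{Sag95,HP98}.
Earlier work on the relative position of TLJ subfactors, such as \cite{BJ97,IMP13}, concerns categories which are generated by them.
Here the ambient category is arbitrary, so the walls must be found inside it.
We define them in \S\ref{sec:MinimalWalls}.
In \S\ref{sec:Finite}, we use the twist in Ocneanu's tube algebra to show that an arrow crosses only finitely many walls.

A second difficulty has no counterpart for groups.
Walls must be counted with weights, and these weights are Jones indices, so the count is a priori only a real number.
In \S\ref{sec:Linked}, a ping-pong argument shows that two walls which overlap must commute.
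This yields the factorization in Theorem \ref{thm:Parity}, and in \S\ref{sec:Gradings} we deduce that the count is an integer whose parity is a grading.

We do not compute $\cU(\bfBim(R))$ completely; see Remark \ref{rem:Open}.

\section{Temperley-Lieb-Jones arrows}

\subsection{Complete 2-categories}\label{sec:Complete}

Throughout, $\fB$ is a rigid $\rm C^*$ 2-category with direct sums and subobjects, whose identity arrows are simple.
We assume $\fB$ is \emph{complete}, meaning that every connected Q-system is of the form $\ov WW$.
The ${\rm II}_1$ factors and their bifinite bimodules form such a 2-category.
So do the connected Q-systems and their bimodules in any unitary (multi)tensor category \cite{CHJP22}.
Thus every unitary tensor category is of the form $\fB(a,a)$.

We write $XY$ for the product of $X\in\fB(a,b)$ and $Y\in\fB(b,c)$.
We set $[X,Y]:=\dim\Hom(X,Y)$, and $X\prec Y$ means that $X$ is isomorphic to a summand of $Y$.
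Frobenius reciprocity is used without comment.
We always take balanced duals \cite[\S3.4]{Pen18}, with spherical trace $\Tr$ and dimension $d(X)=\Tr(\id_X)$.
Tensor subcategories are full and closed under duals, sums, and summands.

\begin{fact}\label{fact:Intermediate}
Suppose $Z\in\fB(b,a)$ is simple and $\cD\subset\fB(a,a)$ is a tensor subcategory.
Then $Z\cong Z_1W$, where $\ov WW$ is the largest summand of $\ov ZZ$ lying in $\cD$.
\end{fact}

Indeed, that summand is a connected sub-Q-system, and $Z$ is a right module over it.
For ${\rm II}_1$ factors, it is an intermediate subfactor.

For an arrow $H\neq0$ and a class $\cA$ of simple arrows, we define
$$
\bbP(H\in\cA):=\frac1{d(H)}\sum_{U\in\cA}[U,H]\,d(U),
$$
where the sum is over isomorphism classes.

\begin{lem}\label{lem:Compare}
Suppose $X,X'$ are simple, $X\prec TX'$, and $Y\neq0$.
Let $\cA,\cA'$ be classes of simple arrows.
Assume that for all simple $U\prec XY$ and $U'\prec X'Y$ with $U\prec TU'$, if $U'\in\cA'$ then $U\in\cA$.
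Then
$$
\bbP(X'Y\in\cA')\leq\bbP(XY\in\cA).
$$
The same holds with the order of all products reversed.
\end{lem}
\begin{proof}
Let $v:X\to TX'$ be an isometry.
Let $p\in\End(XY)$ and $p'\in\End(X'Y)$ be the central projections onto the summands in $\cA$ and $\cA'$.
By assumption, the positive contraction $(v^\dag\otimes\id_Y)(\id_T\otimes p')(v\otimes\id_Y)$ is supported under $p$.
Since $X'$ is simple, the normalized partial trace of $p'$ over $Y$ is the scalar $\bbP(X'Y\in\cA')$.
Now compare normalized traces.
\end{proof}

\subsection{Heights}

\begin{defn}
A simple arrow $t$ is a \emph{TLJ arrow} if $d(t)>2$ and, for all $n$, the endomorphisms of the $n$-fold alternating product $t\ov tt\cdots$ are spanned by Temperley-Lieb diagrams.
Then $\ov t$ is also a TLJ arrow.
The letters $r,s,t$ always denote TLJ arrows.
\end{defn}

\begin{nota}
The source and target of $t$ are its two \emph{ends}.
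We regard them as distinct even if they are the same object, so an arrow which \emph{starts} or \emph{finishes at $t$} comes with a choice of end.
For each $n\geq0$, one $n$-th Jones-Wenzl arrow starts at each end.
We denote both by $t_n$, as the context determines which is meant.
Thus $t_0=1$, $t_1$ is $t$ or $\ov t$, and
$$
\ov{t_n}=t_n,\qquad t_mt_n\cong t_{|m-n|}\oplus t_{|m-n|+2}\oplus\cdots\oplus t_{m+n}.
$$
The dimension $d(t_n)$ is the quantum integer $[n+1]\geq n+1$, where $[2]=d(t)$.
\end{nota}

A simple arrow $X$ starting at $t$ is \emph{left reduced} if $t_1X$ is simple.
The next lemma is the shaded form of the torsion-freeness of the $SU(2)$ fusion ring \cite{ADC19}.

\begin{lem}\label{lem:Height}
Every simple $X$ starting at $t$ is isomorphic to $t_nX_0$ for a unique $n$ and a left reduced $X_0$, which is unique up to isomorphism.
Moreover, $t_mX_0$ is simple for all $m$.
\end{lem}
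\begin{proof}
Let $\Gamma$ be the connected bipartite graph of multiplication by $t_1$ on the simple summands of the $t_nX$.
For vertices $U,U'$, we have
\begin{equation}\label{eq:Cofinite}
[t_nU,U']=[t_n,U'\ov U]=0\qquad\text{for large }n.
\end{equation}
Hence $\Gamma$ is infinite.
The number of loops of length $2n$ at $X$ is $[t_1^{2n},X\ov X]\leq4^nd(X)^2$, so $\|\Gamma\|\leq2$.
Thus $\Gamma$ is $A_\infty$, $A_{\infty,\infty}$, or $D_\infty$ \cite[\S1.4]{GHJ89}.
Each of the last two has a vertex $U$ with $U\prec t_{4k}U$ for all $k$, contradicting \eqref{eq:Cofinite}.
So $\Gamma=A_\infty$.
Its only left reduced vertex is its endpoint $X_0$, and $t_mX_0$ is the vertex at distance $m$ from it.
\end{proof}

We call $h(X):=n$ the \emph{(left) height} of $X$.
A general arrow $H$ \emph{has height $n$} if all its simple summands do, and it is \emph{left reduced} if it has height $0$.
By Lemma \ref{lem:Height},
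\begin{equation}\label{eq:Reduced}
H\text{ is left reduced}\quad\Longleftrightarrow\quad[t_2,H\ov H]=0.
\end{equation}
\emph{Right heights} and \emph{right reduced} arrows are defined symmetrically.

\subsection{Parallel and skew arrows}

Applying Lemma \ref{lem:Height} on both sides, every simple arrow from $t$ to $s$ has the form $t_iWs_j$, with $W$ simple and reduced on both sides.

\begin{defn}
Let $W$ be a simple arrow from $t$ to $s$ which is reduced on both sides.
We call $W$ \emph{parallel} if $t_2W\cong Ws_2$, and \emph{skew} otherwise.
A simple arrow $t_iWs_j$ is accordingly of \emph{parallel type} or \emph{skew type}.
\end{defn}

If there is a parallel arrow from $t$ to $s$, then $d(t)=d(s)$.
Duals of parallel arrows are parallel.

\begin{lem}\label{lem:Dichotomy}\mbox{}
\begin{enumerate}[(1)]
\item If $W$ is skew, the arrows $t_iWs_j$ are simple, with left height $i$ and right height $j$.
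\item If $W$ is parallel, there is a parallel $W'$ between the opposite ends with $t_1W'\cong Ws_1$ and $t_1W\cong W's_1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We have $[t_iWs_j,t_iWs_j]=\sum_{k\leq i,\,l\leq j}[t_{2k}W,Ws_{2l}]$, and the arrows in each term are simple.
Suppose $t_{2k}W\cong Ws_{2l}$ with $(k,l)\neq(0,0)$.
Then $t_{2k}^2W\cong Ws_{2l}^2$.
Listing the simple summands of both sides by increasing dimension gives $k=l$ and $t_2W\cong Ws_2$, a contradiction.
So all $t_iWs_j$ are simple, and the claim about heights follows.

(2) The fusion rules give $t_kW\cong Ws_k$ for all even $k$.
Hence $[t_kWs_1,Ws_1]=[s_ks_1,s_1]$, which is nonzero exactly for $k=0,2$.
So $Ws_1$ has left height $1$, say $Ws_1\cong t_1W'$ with $W'$ left reduced.
The simple arrow $t_1W$ is then a summand of $W's_1$, and the dimensions agree, so $t_1W\cong W's_1$.
Thus $W'$ is right reduced.
Finally, $t_1^2W'\cong W's_1^2$ shows that $W'$ is parallel.
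\end{proof}

For parallel $W$, let $W^{(n)}$ be $W$ for even $n$ and $W'$ for odd $n$.
Then $t_nW\cong W^{(n)}s_n$.
In particular, the simple arrows of parallel type are the $t_nW$ with $W$ parallel.

We next show that parallel arrows can be composed.
Given $u:t_1H'\to Hs_1$, its \emph{rotation} $H's_1\to t_1H$ is obtained by bending the two TLJ strands.
We call $u$ \emph{biunitary} if $u$ and its rotation are unitary.
The next lemma reflects the familiar fact that TLJ has no unitary braiding for $\delta>2$.

\begin{lem}\label{lem:NoBraiding}
Suppose $F,F'$ are direct sums of arrows $t_n$ with $n$ even, and $u:t_1F'\to Ft_1$ is biunitary.
Then $F$ is a multiple of $1$.
\end{lem}
\begin{proof}
The largest $n$ with $t_n\prec F$ is also the largest with $t_n\prec F'$.
Suppose $n>0$.
The space $\Hom(t_1t_n,t_nt_1)$ is spanned by two diagrams, each placed between Jones-Wenzl projections.
The diagram $D_0$ has $n+1$ vertical strands, and $D_1$ has a cap at the lower left and a cup at the upper right.
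Let $f$ be the $(n+1)$-st Jones-Wenzl projection.
Then $g:=\frac{[n]}{[n+1]}D_1$ is a partial isometry through $t_{n-1}$, and $D_0=f+\gamma g$ for a scalar $\gamma$.
Closing the two outer strands gives
$$
[n+2]+|\gamma|^2[n]=\Tr(D_0^\dag D_0)=[n+1]^2/[n].
$$
Since $[n+1]^2-[n][n+2]=1$, we get $|\gamma|=1/[n]$.

The compression of $u$ to the $t_n$-isotypic parts of $F'$ and $F$ is
$$
f\otimes A+g\otimes B=D_0\otimes A+\tfrac{[n]}{[n+1]}D_1\otimes(B-\gamma A),
$$
where $A,B$ are contractions between the multiplicity spaces.
The rotation of $D_0$ factors through $n-1$ strands, and the rotation of $D_1$ has $n+1$ vertical strands.
So the $t_{n+1}$-isotypic block of the rotation of $u$ is $\frac{[n]}{[n+1]}(B-\gamma A)$.
Its norm is at most $([n]+1)/[n+1]$, which is less than $1$ because $d(t)>2$.
This contradicts unitarity.
\end{proof}

\begin{prop}\label{prop:Parallel}\mbox{}
\begin{enumerate}[(1)]
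\item If $W_1$ is parallel from $t$ to $s$ and $W_2$ is parallel from $s$ to $r$, starting at the end of $s$ where $W_1$ finishes, then every simple summand of $W_1W_2$ is parallel.
\item If $W$ is parallel and $X$ has left height $n$, then so does $WX$. The same holds on the right.
\end{enumerate}
\end{prop}
\begin{proof}
(1) For parallel $W$, a unitary $t_1W'\to Ws_1$ is biunitary.
Indeed, its rotation is a map between simple arrows of the same dimension, and rotation preserves $\Tr(u^\dag u)$.
Put $H=W_1W_2$ and $K=H\ov H$.
Concatenating four biunitaries gives a biunitary $t_1K'\to Kt_1$.
Let $F\prec K$ and $F'\prec K'$ be the largest summands which are sums of $t_n$ with $n$ even.
Then $Ft_1$ and $t_1F'$ are the largest summands of $Kt_1$ and $t_1K'$ which are sums of $t_n$ with $n$ odd, and similarly after rotation.
So we obtain a biunitary $t_1F'\to Ft_1$.
By Lemma \ref{lem:NoBraiding} and \eqref{eq:Reduced}, $H$ is left reduced.
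Symmetrically, it is right reduced.
For simple $W\prec H$, the arrow $t_2W\prec t_2H\cong Hr_2$ has right height $2$, so $W$ is not skew.

(2) Say $W$ goes from $t$ to $s$.
As $Ws_n\cong t_nW^{(n)}$, we may assume $X$ is simple and left reduced.
If $WX$ is not left reduced, then
$$
0\neq[t_2WX,WX]=[s_2X,HX],\qquad\text{where }H:=\ov WW.
$$
So $s_2X\prec HX$.
Since $s_2H\cong Hs_2$, induction gives $s_2^kX\prec H^kX$.
Thus $s_{2k}X\prec VX$ for some simple $V\prec H^k$, which is parallel by (1).
Then the simple arrow $\ov Vs_{2k}$ is a summand of $X\ov X$.
For large $k$, its dimension is too big.
\end{proof}

Thus the parallel arrows from a fixed end of $t$ to itself are the simple objects of a tensor subcategory.

\begin{lem}\label{lem:Large}
Let $G$ be an arrow from an end of $t$ to itself, and let $G_0$ be the sum of its simple summands of parallel type.
Then $[Gt_n,t_nG]=[G_0t_n,t_nG_0]$ for all large even $n$.
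\end{lem}
\begin{proof}
Let $U,U'\prec G$ be simple.
If $U$ is of skew type, then $Ut_n$ has left height $h(U)$, while all summands of $t_nU'$ have left height at least $n-h(U')$.
So $[Ut_n,t_nU']=0$ for large $n$.
If $U'$ is of skew type, use right heights.
\end{proof}

\section{Walls}

The goal of this section is Corollary \ref{cor:Small}, which says that every wall crossed by a simple arrow $Y$ is represented by an arrow smaller than $Y$.

\subsection{Minimal walls}\label{sec:MinimalWalls}

\begin{defn}
A \emph{wall} at an object $b$ is a pair $(Z,t)$, where $Z$ is a simple right reduced arrow from $b$ to an end of the TLJ arrow $t$.
\begin{itemize}
\item Walls $(Z,t)$ and $(Z',s)$ are \emph{equivalent} if $Z'\prec ZV$ for some parallel $V$ from $t$ to $s$.
\item The wall $(Z,t)$ is \emph{minimal} if $1$ is the only parallel summand of $\ov ZZ$.
\item An arrow $Y$ starting at $b$ \emph{crosses} $(Z,t)$ if $\ov ZY$ is not left reduced.
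\item A simple arrow is \emph{neutral} if it crosses no wall.
\end{itemize}
\end{defn}

By Proposition \ref{prop:Parallel}, equivalence of walls is an equivalence relation, and crossing depends only on the class.
By \eqref{eq:Reduced},
\begin{equation}\label{eq:Cross}
Y\text{ crosses }(Z,t)\quad\Longleftrightarrow\quad Zt_2\prec Y\ov YZ\quad\Longleftrightarrow\quad[Zt_2\ov Z,Y\ov Y]\neq0.
\end{equation}

\begin{lem}\label{lem:Basic}
Let $(Z,t)$ and $(Z',s)$ be walls at $b$.
\begin{enumerate}[(1)]
\item Every simple summand of $\ov ZZ'$ is parallel or of skew type.
\item If $Y$ is simple and $\ov ZY$ has a summand of height $n$, then $d(t_n)\leq d(Y)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $t_kV\prec\ov ZZ'$ with $V$ parallel, then $Z'\prec Zt_kV$ has right height $k$, so $k=0$.

(2) Write the summand as $t_nU_0$.
Then $t_nU_0\prec\ov ZY$ and $Zt_n\prec Y\ov{U_0}$.
Take dimensions and multiply the two inequalities.
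\end{proof}

\begin{lem}\label{lem:Minimal}
For every wall $(Z,t)$, there are a minimal wall $(Z_1,s)$ and a parallel $W$ from $s$ to $t$ with $Z\cong Z_1W$.
\end{lem}
\begin{proof}
By Fact \ref{fact:Intermediate}, $Z\cong Z_1W$, where $B:=\ov WW$ is the sum of the parallel summands of $\ov ZZ$.
Since $Zt_1$ is simple, so is $Wt_1$.
By Lemma \ref{lem:Dichotomy}, $Bt_1\cong t_1B'$ for a sum $B'$ of parallel arrows.
Hence $t_1\ov WWt_1\cong B'\oplus t_2B'$, and the sum of its parallel summands is $B'$.
Applying Fact \ref{fact:Intermediate} again, we get $Wt_1\cong sW'$ for a simple arrow $s$, with $\ov{W'}W'\cong B'$.

We check that $s$ is a TLJ arrow.
We have $d(W')=d(W)$ and $d(s)=d(t)$, and $W'$ is right reduced.
The simple arrow $W't_1$ is a summand of $\ov sW$, so $W't_1\cong\ov sW$ by dimension.
Thus $Wt_1^n$ is the $n$-fold alternating product $s\ov ss\cdots$ followed by $W$ or $W'$.
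It follows that
$$
\dim\End(s\ov ss\cdots)\leq\dim\End(Wt_1^n)=\dim\End(t_1^n).
$$
As $d(s)>2$, the Temperley-Lieb diagrams on $s$ are linearly independent, so they span.

Now $\ov sW$ is simple and $s\ov sW\cong Wt_1^2$, so $W$ is parallel.
Since $Z_1sW'\cong Zt_1$ is simple, $(Z_1,s)$ is a wall.
If $\ov{Z_1}Z_1$ had a parallel summand $V\not\cong1$, then $\ov W(1\oplus V)W\prec\ov ZZ$ would be a sum of parallel arrows larger than $B$.
\end{proof}

\begin{lem}\label{lem:Contains}
Let $(Z,t)$ be a minimal wall at $b$.
Then $Zt_n\ov Z$ is simple for large even $n$.
If an object of a tensor subcategory $\cD\subset\fB(b,b)$ crosses $(Z,t)$, then $Zt_n\ov Z\in\cD$ for all even $n$.
\end{lem}
\begin{proof}
The first claim is Lemma \ref{lem:Large} for $G=\ov ZZ$, where $G_0=1$ by Lemma \ref{lem:Basic}(1).
For the second, \eqref{eq:Cross} gives $H\in\cD$ with $Zt_2\prec HZ$.
Then $Zt_{2k}\prec H^kZ$ for all $k$.
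For large $k$, the simple arrow $Zt_{2k}\ov Z$ is therefore a summand of $H^k$.
Its square contains $Zt_n\ov Z$ for every even $n\leq4k$.
\end{proof}

\begin{rem}\label{rem:FiniteDepth}
If $Y$ crosses a wall, then so does $Y\ov Y$ by \eqref{eq:Cross}.
By Lemmas \ref{lem:Minimal} and \ref{lem:Contains}, $Y\ov Y$ then generates infinitely many simple objects.
Hence simple arrows of finite depth, and in particular invertible arrows, are neutral.
\end{rem}

\subsection{An arrow crosses finitely many walls}\label{sec:Finite}

We recall the tube algebra from \cite[\S3]{GJ16} and \cite[\S3]{PSV18}.
The definitions are unchanged when the regions of the diagrams are labeled by objects of $\fB$.
For $A\in\fB(a,a)$ and $B\in\fB(b,b)$, set
$$
\cT(A,B):=\bigoplus_{X\in\Irr\fB(a,b)}\Hom(XB,AX).
$$
Any $f:XB\to AX$, with $X$ not necessarily simple, defines an element $\langle X,f\rangle$ of this space through the relation
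\begin{equation}\label{eq:Slide}
\langle X_1,f\circ(g\otimes\id_B)\rangle=\langle X_2,(\id_A\otimes g)\circ f\rangle
\qquad(g:X_1\to X_2,\ \ f:X_2B\to AX_1).
\end{equation}
These spaces form a $*$-category.
The product is $\langle X,f\rangle\langle Y,g\rangle=\langle XY,(f\otimes\id_Y)(\id_X\otimes g)\rangle$.
The adjoint is $\langle X,f\rangle^*=\langle\ov X,f^\sharp\rangle$, where $f^\sharp:\ov XA\to B\ov X$ is obtained from $f^\dag$ by bending the $X$ strands.

Define $\tau$ on $\cT(A,A)$ by $\tau\langle1,f\rangle=\Tr(f)$ and $\tau\langle X,f\rangle=0$ for simple $X\not\cong1$.
For $X$ simple, sphericality gives
\begin{equation}\label{eq:Trace}
\tau(\langle X,f\rangle^*\langle X,g\rangle)=d(X)^{-1}\Tr(f^\dag g)=\tau(\langle X,g\rangle\langle X,f\rangle^*),
\end{equation}
and distinct simple $X$ are orthogonal.
So $\tau$ is a positive trace.

The \emph{twist} is $\theta_A:=\langle A,\id_{AA}\rangle\in\cT(A,A)$.
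By \eqref{eq:Slide} and the zig-zag axioms, it is unitary, and $\theta_Ax=x\theta_B$ for all $x\in\cT(A,B)$.
We write $z$ for the central family $1-\theta_A$.
Since $\theta_1=1$, it annihilates every tube which factors through an identity arrow.
Since $\tau(\theta_A)=[1,A]$, we have
\begin{equation}\label{eq:Twist}
\tau(z^*z)=2\big(d(A)-[1,A]\big)\qquad\text{in }\cT(A,A).
\end{equation}

\begin{prop}\label{prop:Finite}
If a simple arrow $Y$ crosses pairwise inequivalent walls $(Z_k,t^k)$, $1\leq k\leq m$, then
$$
\sum_{k=1}^md(t^k_2)\leq d(Y)^2-1.
$$
In particular, $Y$ crosses only finitely many equivalence classes of walls.
\end{prop}
\begin{proof}
We may assume the walls are minimal.
Put $A=Y\ov Y$.
By \eqref{eq:Cross}, there are isometries $v_k:Z_kt^k_2\to AZ_k$.
Set $x_k:=\langle Z_k,v_k\rangle\in\cT(A,t^k_2)$.

\step1
We claim that $z\,x_k^*x_l=0$ for $k\neq l$, and that $z\,x_k^*x_k=z$.
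Write $t=t^k$ and $s=t^l$.
Then $x_k^*x_l$ is a sum of tubes $\langle U,g\rangle$ with $U\prec\ov{Z_k}Z_l$ simple and $g:Us_2\to t_2U$.

Suppose $U=t_iWs_j$ with $W$ skew.
By Lemma \ref{lem:Dichotomy}(1), the only possible common summand of $Us_2$ and $t_2U$ is $U$, with multiplicity one.
So $g=\alpha\otimes\id_W\otimes\beta$ for some $\alpha:t_i\to t_2t_i$ and $\beta:s_js_2\to s_j$.
Then
$$
\langle U,g\rangle=\langle t_i,\alpha\rangle\langle W,\id_W\rangle\langle s_j,\beta\rangle\in\cT(t_2,1)\,\cT(1,1)\,\cT(1,s_2),
$$
and $z$ annihilates this tube.

By Lemma \ref{lem:Basic}(1), the remaining $U$ are parallel.
There are none if $k\neq l$, and only $U=1$ if $k=l$.
In that case the corresponding term is $\langle1,\id\rangle$, because $\tau(x_k^*x_k)=d(t_2)$ by \eqref{eq:Trace}.

\step2
Let $e:=\sum_kx_kx_k^*\in\cT(A,A)$.
By Step 1, $ze^2=ze$.
Using positivity, traciality, and \eqref{eq:Twist},
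\[
0\leq\tau\big(z^*z(1-e)^2\big)=\tau(z^*z)-\sum_k\tau(z^*z\,x_k^*x_k)=2\big(d(Y)^2-1\big)-2\sum_kd(t^k_2).\qedhere
\]
\end{proof}

\subsection{Linked walls commute}\label{sec:Linked}

A skew arrow describes the relative position of two distinct walls.

\begin{defn}
Let $W$ be a skew arrow from $t$ to $s$.
We call $W$
\begin{itemize}
\item \emph{linked} if $X\prec WX'$ for some simple $X,X'$ with $h(X)>0$ and $h(X')>0$, the heights being taken with respect to $t$ and $s$ respectively;
\item \emph{commuting} if $Ws_2\prec VW$ for some parallel $V$ from the starting end of $W$ to itself.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:Symmetric}
A skew arrow $W$ is commuting if and only if $\ov W$ is.
If $W$ is not commuting, then all products $WV$ and $\ov WV$ with $V$ parallel are sums of skew arrows.
\end{lem}
\begin{proof}
Suppose $Ws_2\prec VW$.
For every $k$, we have $Ws_{2k}\prec V^kW$, so $Ws_{2k}\ov W$ has a parallel summand $V_k$.
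As $t_2V_k\cong V_kt_2$,
$$
0\neq[t_2Ws_{2k}\ov W,\ Ws_{2k}\ov Wt_2]=[Gs_{2k},s_{2k}G],\qquad\text{where }G:=\ov Wt_2W.
$$
By Lemma \ref{lem:Large}, $G$ has a summand $s_iV'$ with $V'$ parallel.
So $t_2W\prec Ws_iV'$, and comparing right heights gives $i=0$.
Taking duals, $\ov W$ is commuting.

Now let $V$ be any parallel arrow for which $\ov WV$ is defined.
If $\ov WV$ is not left reduced, then $Ws_2\prec V\ov VW$ by \eqref{eq:Cross}, so $W$ is commuting.
By Proposition \ref{prop:Parallel}, $\ov WV$ is always right reduced.
It has no parallel summand $W_1$, since $\ov W\prec W_1\ov V$ would then be parallel.
The argument for $WV$ is the same, by the first part.
\end{proof}

\begin{prop}\label{prop:Linked}
Every linked skew arrow is commuting.
\end{prop}
\begin{proof}
Suppose $W$ is linked and not commuting.
Let $\cG$ consist of $W$, an arrow $X'$ witnessing that $W$ is linked, and their duals.
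Let $\cS$ be the set of pairs $(U,U')$ of simple arrows such that $U\prec WU'$ and $U'$ is a summand of a word in $\cG$.
Call a pair \emph{positive} if $h(U)>0$ and $h(U')>0$.
By assumption, $\cS$ contains a positive pair.
We first show that positive pairs have bounded heights.

\step1
Given a positive pair in $\cS$, we claim that there are a pair $(U,U')\in\cS$ with the same heights and a $Y\in\cG$ such that $UY$ does not have height $h(U)$, or $U'Y$ does not have height $h(U')$.

Start with the given pair $(U,U')$, and write $U'\prec Y_1\cdots Y_m$ with $Y_k\in\cG$.
Here $m>0$, as $h(U')>0$.
Choose a simple $U_1'\prec Y_1\cdots Y_{m-1}$ with $U'\prec U_1'Y_m$, and then a simple $U_1\prec WU_1'$ with $U\prec U_1Y_m$.
Then $(U_1,U_1')\in\cS$.
If its heights differ from those of $(U,U')$, take $Y=\ov{Y_m}$.
Otherwise, induct on $m$.

\step2
Let $(U,U')$ and $Y$ be as in Step 1, with heights $(i,j)$.
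We bound $i$ and $j$ in terms of $\cG$.
We will use only that $U\prec WU'$, that $Y\in\cG$, and that $W$ is not commuting.
So by Lemma \ref{lem:Symmetric}, we may assume that $UY$ does not have height $i$.

Write $U=t_iU_0$ with $U_0$ left reduced.
Then $Y$ crosses the wall $(\ov{U_0},t)$.
By Proposition \ref{prop:Finite}, this wall is equivalent to a member $(Z,r)$ of a finite list depending only on $\cG$.
Thus $U_0\prec V\ov Z$ with $V$ parallel, and $U'\prec Q\ov Z$ for some simple
$$
Q\prec\ov Wt_iV\cong\ov WV^{(i)}r_i.
$$
By Lemmas \ref{lem:Symmetric} and \ref{lem:Dichotomy}(1), $Q$ is left reduced.
So $(\ov Q,s)$ is a wall, and $\ov Z$ crosses it, since $j>0$.
Lemma \ref{lem:Basic}(2) gives $d(s_j)\leq d(Z)$, which bounds $j$.

Apply Proposition \ref{prop:Finite} again, now to the finitely many arrows $\ov Z$.
The wall $(\ov Q,s)$ is equivalent to a member $(Z',s')$ of a second finite list.
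So for some parallel $V_1$,
$$
Z'\prec\ov QV_1\prec\ov Vt_iWV_1.
$$
As $WV_1$ is left reduced, Proposition \ref{prop:Parallel}(2) shows that $Z'$ has left height $i$ with respect to $r$.
This bounds $i$.

\step3
Choose a positive pair $(X,X')\in\cS$ whose heights $(i,j)$ have maximal sum.
Then for every $(U,U')\in\cS$,
\begin{equation}\label{eq:PingPong}
h(U')>j\ \Longrightarrow\ h(U)<i,\qquad\qquad h(U)>i\ \Longrightarrow\ h(U')<j.
\end{equation}
This applies whenever $U'\prec X'\ov X$ and $U\prec WU'$, since $X'\ov X\prec X'\ov{X'}\,\ov W$.
Define
\begin{align*}
\alpha_+&:=\bbP(X\ov X\in\{h>i\}),&\alpha_-&:=\bbP(X\ov X\in\{h<i\}),\\
\beta_+&:=\bbP(X'\ov X\in\{h>j\}),&\beta_-&:=\bbP(X'\ov X\in\{h<j\}).
\end{align*}
We apply Lemma \ref{lem:Compare} four times, with $Y=\ov X$.
\begin{itemize}
\item We have $X\prec t_{2i}X$. If $h(U)<i$, then all summands of $t_{2i}U$ have height greater than $i$. Hence $\alpha_-\leq\alpha_+$. Similarly, $\beta_-\leq\beta_+$.
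\item From $X'\prec\ov WX$ and \eqref{eq:PingPong}, we get $\alpha_+\leq\beta_-$.
\item Finally, use $X\prec WX'$ and \eqref{eq:PingPong}. If $h(U')>j$, then $U'\not\cong\ov W$, so $1\not\prec WU'$. We may therefore omit $1$ from the class $\{h<i\}$, which gives $\beta_+\leq\alpha_--d(X)^{-2}$.
\end{itemize}
Thus $\beta_+<\alpha_-\leq\alpha_+\leq\beta_-\leq\beta_+$, a contradiction.
\end{proof}

\subsection{The structure of a minimal wall}

\begin{thm}\label{thm:Gate}
If $(Z,t)$ is a minimal wall, then every simple summand of $\ov ZZ$ other than $1$ is skew.
\end{thm}
\begin{proof}
By Lemma \ref{lem:Basic}(1), such a summand has the form $T=t_iWt_j$ with $W$ skew.
Suppose $(i,j)\neq(0,0)$.
Passing to $\ov T$ if necessary, we may assume $j>0$.
Frobenius reciprocity gives
\begin{equation}\label{eq:Gate}
t_j\ov Z\prec\ov Wt_i\ov Z\qquad\text{and}\qquad t_i\ov Z\prec Wt_j\ov Z.
\end{equation}

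\step1
We show that $W$ is not commuting.
Let $(Z',s)$ be a minimal wall equivalent to $(t_iW,t)$.
By \eqref{eq:Gate}, $\ov Z$ crosses this wall, so $[Z's_2\ov{Z'},\ov ZZ]\neq0$.

Suppose $Wt_2\prec VW$ with $V$ parallel.
Then $t_iWt_2\prec V^{(i)}t_iW$, so the dual of $V^{(i)}$ crosses the same wall.
Apply Lemma \ref{lem:Contains} to the tensor subcategory of parallel arrows at the end of $t$ where $Z$ finishes.
It shows that $Z's_2\ov{Z'}$ is a sum of parallel arrows.
By minimality of $(Z,t)$, its common summand with $\ov ZZ$ must be $1$.
But $[1,Z's_2\ov{Z'}]=0$, as $Z'$ is right reduced.

\step2
By Proposition \ref{prop:Linked}, $W$ is not linked.
So \eqref{eq:Gate} forces $i=0$, and $T=Wt_j$.
Let $U'$ be simple and left reduced.
Since $W$ is not linked and $h(t_jU')>0$, the arrow $TU'$ is left reduced.
It does not contain $1$, because $\ov T=t_j\ov W$ is not left reduced.
Lemma \ref{lem:Compare} for $\ov Z\prec T\ov Z$ and $Y=Z$ now gives
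$$
\bbP(\ov ZZ\in\{h=0\})\leq\bbP(\ov ZZ\in\{h=0\})-d(Z)^{-2},
$$
a contradiction.
\end{proof}

\begin{cor}\label{cor:Small}
If $Y$ crosses the minimal wall $(Z,t)$, then $Zt_2\ov Z\prec Y\ov Y$.
In particular, $d(Z)\leq d(Y)/\sqrt3$.
\end{cor}
\begin{proof}
Let $U,U'\prec\ov ZZ$ be simple.
By Theorem \ref{thm:Gate}, each is $1$ or skew.
Comparing heights, $[Ut_2,t_2U']=0$ unless $U\cong U'\cong1$.
So $Zt_2\ov Z$ is simple, and \eqref{eq:Cross} applies.
\end{proof}

\section{Canonical gradings}\label{sec:Gradings}

\subsection{Factorization}

\begin{prop}\label{prop:Factor}
Every simple arrow $Y$ is a summand of a product of neutral arrows and TLJ arrows.
\end{prop}
\begin{proof}
We induct on $\lfloor\log_{\sqrt3}d(Y)\rfloor$.
We may assume $Y$ crosses a minimal wall $(Z,t)$.
Say $t_nU_0\prec\ov ZY$, with $n>0$ and $U_0$ simple and left reduced.
Then $t_n\ov Z\prec U_0\ov Y$, so $\ov Y$ crosses the wall $(\ov{U_0},t)$.
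By Lemma \ref{lem:Minimal}, $U_0\cong V\ov{Z'}$, where $V$ is parallel and $(Z',s)$ is a minimal wall crossed by $\ov Y$.
Thus
$$
Y\prec Z\,t_n\,V\,\ov{Z'}\prec Z\,t_1^n\,V\,\ov{Z'}.
$$
By Corollary \ref{cor:Small}, $d(Z)$ and $d(Z')$ are at most $d(Y)/\sqrt3$.

It remains to bound $d(V)$.
By minimality of $(Z,t)$, we have $[\ov ZZ,V^{(n)}\ov{V^{(n)}}]=1$, so $ZV^{(n)}$ is simple.
It is right reduced, so $Zt_nV\cong ZV^{(n)}s_n$ is simple.
Hence
$$
Zt_nV\prec YZ'\qquad\text{and}\qquad t_nV\ov{Z'}\prec\ov ZY.
$$
Multiplying the two dimension inequalities gives $d(V)\leq d(Y)/d(t_n)\leq d(Y)/2$.
The induction hypothesis applies to $Z$, $V$, and $\ov{Z'}$.
\end{proof}

\subsection{Counting walls}

For an arrow $H\neq0$ starting at a TLJ arrow, let $\eta(H):=\sum_nn\,\bbP(H\in\{h=n\})$ be its mean height.

\begin{defn}
Fix $\delta>2$.
At each object $b$, choose a minimal representative $(Z_w,s^w)$ of each class $w$ of walls with $d(s^w)=\delta$.
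For a simple $X$ starting at $b$, define
$$
\ell_\delta(X):=\sum_wd(Z_w)^2\,\eta(\ov{Z_w}X).
$$
The sum is finite by Proposition \ref{prop:Finite}, and $\ell_\delta(1)=0$.
\end{defn}

\begin{prop}\label{prop:Count}
Suppose $X,Y$ are simple and $X'\prec XY$ is simple.
\begin{enumerate}[(1)]
\item If $Y$ is neutral, or a TLJ arrow with $d(Y)\neq\delta$, then $\ell_\delta(X')=\ell_\delta(X)$.
\item If $Y$ is a TLJ arrow with $d(Y)=\delta$, then $\ell_\delta(X')=\ell_\delta(X)\pm1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $(Z,s)$ be one of the chosen walls.

\step1
Suppose $Y$ is neutral.
Let $U=s_nU_0\prec\ov ZX$ be simple, with $U_0$ left reduced.
Since $Y$ does not cross $(\ov{U_0},s)$, the arrow $UY$ has height $n$.
By the reversed form of Lemma \ref{lem:Compare},
$$
\bbP(\ov ZX\in\{h=n\})\leq\bbP(\ov ZX'\in\{h=n\})\qquad\text{for all }n.
$$
Both sides sum to $1$, so equality holds.
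Hence $\ell_\delta(X')=\ell_\delta(X)$.

\step2
Suppose $Y=t_1$ is a TLJ arrow.
Then $X\cong X_0t_m$ and $X'\cong X_0t_{m\pm1}$ for a wall $(X_0,t)$.
It suffices to show that $\ell_\delta(X_0t_n)-\ell_\delta(X_0)$ equals $n$ if $d(t)=\delta$, and $0$ otherwise.

By Lemma \ref{lem:Basic}(1), a simple $U\prec\ov ZX_0$ is of skew type or parallel.
In the first case, $Ut_n$ has height $h(U)$.
In the second, $h(U)=0$ and $Ut_n$ has height $n$.
Therefore
$$
\eta(\ov ZX_0t_n)-\eta(\ov ZX_0)=n\,\bbP(\ov ZX_0\in\{\text{parallel}\}).
$$
The right side vanishes unless $(Z,s)$ is equivalent to $(X_0,t)$.
This happens for exactly one chosen wall if $d(t)=\delta$, and for none otherwise.
For that wall, $X_0\prec ZV$ and $Z\prec X_0\ov V$ with $V$ parallel.
Lemma \ref{lem:Compare} in both directions, Proposition \ref{prop:Parallel}(1), and minimality give
$$
\bbP(\ov ZX_0\in\{\text{parallel}\})=\bbP(\ov ZZ\in\{\text{parallel}\})=d(Z)^{-2}.
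$$
This cancels the weight $d(Z)^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Parity}]
The factorization is Proposition \ref{prop:Factor}.
Suppose $X\prec Y_1\cdots Y_m$, with each $Y_k$ neutral or TLJ.
Choose simple arrows $1=X_0,X_1,\dots,X_m=X$ with $X_k\prec X_{k-1}Y_k$.
By Proposition \ref{prop:Count}, $\ell_\delta(X)$ is an integer, congruent modulo $2$ to the number of TLJ factors of dimension $\delta$.
So $\varepsilon_\delta(X)=\ell_\delta(X)\bmod2$ is independent of the product.

Next, let $\fB'\subset\fB$ be a complete 2-subcategory which is full on 2-morphisms.
We claim that $\varepsilon$ is the same whether computed in $\fB'$ or in $\fB$.
TLJ arrows of $\fB'$ are TLJ in $\fB$, so it suffices to show that neutral arrows remain neutral.
Suppose a simple $Y$ in $\fB'$ crosses a minimal wall $(Z,t)$ of $\fB$.
By Lemma \ref{lem:Contains}, the connected Q-systems $Z\ov Z$ and $Zt_1^2\ov Z$ lie in $\fB'$, so they split there.
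Splittings are unique up to invertible arrows.
After replacing the two ends of $t$ by equivalent objects, we may thus assume that $Z$ and $Zt_1$ lie in $\fB'$.
Then so does $t_1\prec\ov ZZt_1$, and $Y$ crosses a wall of $\fB'$.

Finally, take $\fB'$ to be the completion, by connected Q-systems, of the 2-category generated by $X$.
It depends only on the standard invariant of $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:All}]
Realize the category as $\fB(a,a)$.
If $X$ and $Y$ are summands of two words in neutral and TLJ arrows, then every summand of $XY$ is a summand of their concatenation.
So $\varepsilon$ is a grading.
It takes values in the direct sum because words are finite.
Fully faithful unitary tensor functors preserve standard invariants, and hence preserve $\varepsilon$.
TLJ objects are words of length one, and so are simple objects of finite depth by Remark \ref{rem:FiniteDepth}.
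\end{proof}

\subsection{Bimodules over the hyperfinite factor}

\begin{proof}[Proof of Theorem \ref{thm:R}]
By Corollary \ref{cor:All}, $(\mu,(\varepsilon_\delta)_{\delta\in\Delta})$ is a grading of $\bfBim(R)$, so it defines a homomorphism on $\cU(\bfBim(R))$.
The fundamental group of $R$ is $\bbR_{>0}$ \cite{MvN43}, so invertible bimodules attain every value of $\mu$.
They are neutral, so the image contains $\bbR_{>0}\times\{0\}$.

For $\delta\in\Delta$, let $N\subset R$ be a TLJ subfactor of index $\delta^2$.
Since $N\cong R$, we may regard ${}_NL^2(R)_R$ as an object $t$ of $\bfBim(R)$.
It is a TLJ arrow of dimension $\delta$, so $\varepsilon(t)=e_\delta$.
Hence the homomorphism is onto.

The kernel of $\mu$ therefore maps onto $\bigoplus_{\delta\in\Delta}\bbZ/2$.
This group is nontrivial by \cite{Bis94,JMS14}, and it is not finitely generated by \cite[Thm.~1.2]{Kit26}.

Finally, pivotal structures up to equivalence are the twists of the canonical spherical structure by characters $\chi$ of the universal grading group \cite[\S3.3]{Pen18}.
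Such a twist multiplies the left and right dimensions of a simple object by mutually inverse values of $\chi$.
So it is spherical exactly when $\chi$ takes values in $\{\pm1\}$.
As $\Delta$ is infinite, there are uncountably many such characters.
\end{proof}

\begin{rem}
Every countably generated unitary tensor category embeds fully in $\bfBim(L\mathbb F_\infty)$ \cite{BHP12}.
Hence $\varepsilon$ maps $\cU(\bfBim(L\mathbb F_\infty))$ onto all of $\bigoplus_{\delta>2}\bbZ/2$.
\end{rem}

\begin{rem}\label{rem:Open}
The new gradings are 2-torsion, so they do not decide whether every \emph{unitary} dual functor on $\bfBim(R)$ comes from the modular grading.
We also do not know whether $\varepsilon_\delta$ exists for $\delta=2$, where Lemma \ref{lem:NoBraiding} fails.
\end{rem}

{\footnotesize
\begin{thebibliography}{EGNO15}

\bibitem[ADC19]{ADC19} Y.~Arano and K.~De Commer, \emph{Torsion-freeness for fusion rings and tensor $\rm C^*$-categories}, J. Noncommut. Geom. \textbf{13} (2019).

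\bibitem[BC25]{BC25} D.~Bisch and J.~C\'aceres, \emph{New hyperfinite subfactors with infinite depth}, preprint, 2025.

\bibitem[BHP12]{BHP12} A.~Brothier, M.~Hartglass, and D.~Penneys, \emph{Rigid $\rm C^*$-tensor categories of bimodules over interpolated free group factors}, J. Math. Phys. \textbf{53} (2012), arXiv:1208.5505.

\bibitem[Bis94]{Bis94} D.~Bisch, \emph{An example of an irreducible subfactor of the hyperfinite ${\rm II}_1$ factor with rational, noninteger index}, J. Reine Angew. Math. \textbf{455} (1994).

\bibitem[BJ97]{BJ97} D.~Bisch and V.~F.~R.~Jones, \emph{Algebras associated to intermediate subfactors}, Invent. Math. \textbf{128} (1997).

\bibitem[CHJP22]{CHJP22} Q.~Chen, R.~Hern\'andez Palomares, C.~Jones, and D.~Penneys, \emph{Q-system completion for $\rm C^*$ 2-categories}, J. Funct. Anal. \textbf{283} (2022).

\bibitem[EGNO15]{EGNO15} P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

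\bibitem[GHJ89]{GHJ89} F.~Goodman, P.~de la Harpe, and V.~F.~R.~Jones, \emph{Coxeter graphs and towers of algebras}, MSRI Publ. 14, Springer, 1989.

\bibitem[GJ16]{GJ16} S.~K.~Ghosh and C.~Jones, \emph{Annular representation theory for rigid $\rm C^*$-tensor categories}, J. Funct. Anal. \textbf{270} (2016), arXiv:1502.06543.

\bibitem[GN08]{GN08} S.~Gelaki and D.~Nikshych, \emph{Nilpotent fusion categories}, Adv. Math. \textbf{217} (2008).

\bibitem[HP98]{HP98} F.~Haglund and F.~Paulin, \emph{Simplicit\'e de groupes d'automorphismes d'espaces \`a courbure n\'egative}, Geom. Topol. Monogr. \textbf{1} (1998).

\bibitem[IMP13]{IMP13} Izumi, Morrison, and Penneys, \emph{Fusion categories between $\cC\boxtimes\cD$ and $\cC*\cD$}, arXiv:1308.5723.

\bibitem[JMS14]{JMS14} Jones, Morrison, and Snyder, \emph{The classification of subfactors of index at most 5}, Bull. Amer. Math. Soc. \textbf{51} (2014).

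\bibitem[Kit26]{Kit26} K.~Kitamura, \emph{Classifiable $\rm C^*$-algebras have quantum symmetries}, arXiv:2609.16999.

\bibitem[MvN43]{MvN43} F.~J.~Murray and J.~von Neumann, \emph{On rings of operators. IV}, Ann. of Math. \textbf{44} (1943).

\bibitem[Pen18]{Pen18} D.~Penneys, \emph{Unitary dual functors for unitary multitensor categories}, arXiv:1808.00323.

\bibitem[PSV18]{PSV18} S.~Popa, D.~Shlyakhtenko, and S.~Vaes, \emph{Cohomology and $L^2$-Betti numbers for subfactors and quasi-regular inclusions}, Int. Math. Res. Not. (2018).

\bibitem[Sag95]{Sag95} M.~Sageev, \emph{Ends of group pairs and non-positively curved cube complexes}, Proc. London Math. Soc. \textbf{71} (1995).

\end{thebibliography}}
\end{document}
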